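# The Polyakov–Alvarez formula with corners and slits, from a planar Brownian bridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krusell proved a weighted heat trace expansion and a Polyakov–Alvarez formula for curvilinear polygonal domains with arbitrary positive angles. We give a short proof of both theorems in full generality. A time average of the heat kernel is an explicit expectation over a planar Brownian bridge. Taylor's formula inside this expectation gives the interior, boundary and corner terms. No parametrix, no Bessel function and no previously known heat trace expansion is used.

## 1. Introduction

### The theorems

Let $\Sigma=\{(r,\theta):r>0,\ \theta\in\mathbb R\}$, with local coordinate $z=re^{i\theta}$ and flat metric $|dz|^2$.

A *curvilinear polygonal domain* [Kr] is a compact connected surface $M$ with nonempty boundary, together with corners $p_1,\dots,p_n\in\partial M$ and a smooth metric $g$ away from the corners. Near $p_j$ it is identified with a region of $\Sigma\cup\{0\}$ between two arcs that are smooth up to $0$ and meet there at an angle $\alpha_j\pi\in(0,\infty)$. After shrinking and rotating, the interior of this region is
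$$V=\{0<r<r_0,\ \theta_1(r)<\theta<\theta_2(r)\},\qquad \theta_1=O(r),\quad \theta_2=\alpha_j\pi+O(r).\tag{1}$$
In this chart $g=\rho|dz|^2$, where $\log\rho$ and all its derivatives in $\operatorname{Re}z,\operatorname{Im}z$ extend continuously to the sides and the vertex.

A function on $M$ is *smooth* if it is smooth away from the corners and has the same extension property in some such chart at each corner. We use only continuity of the function and boundedness of its derivatives. The latter does not depend on the chart, since it is equivalent to boundedness of the covariant derivatives.

Let $\Delta\ge0$ be the Friedrichs Dirichlet Laplacian and $H(t;x,x')$ its heat kernel, and write $H(t,x)=H(t;x,x)$. Let $K$ be the Gauss curvature, $k$ the geodesic curvature and $\partial_n$ the outer normal derivative. Fix a smooth $\sigma$. A subscript $u$ refers to the metric $g_u=e^{2u\sigma}g$. For smooth $\psi$ put
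$$Z_u(t;\psi)=\int_M\psi(x)H_u(t,x)\,d\mathrm{Vol}_u,$$
$$a_u(\psi)=\frac1{12\pi}\int_M\psi K_u\,d\mathrm{Vol}_u+\int_{\partial M}\Big(\frac{\psi k_u}{12\pi}+\frac{\partial_{n_u}\psi}{8\pi}\Big)d\ell_u+\sum_{j=1}^n\frac{1-\alpha_j^2}{24\alpha_j}\psi(p_j).$$

**Theorem 1.** *For every $q\in(0,\frac12)$, as $t\to0$ and locally uniformly in $u\in\mathbb R$,*
$$Z_u(t;\psi)=\frac1{4\pi t}\int_M\psi\,d\mathrm{Vol}_u-\frac1{8\sqrt{\pi t}}\int_{\partial M}\psi\,d\ell_u+a_u(\psi)+O(t^q).$$

**Theorem 2.** *The function $\zeta_u(s)=\operatorname{Tr}\Delta_u^{-s}$ continues analytically to $s=0$. The determinant $\det_\zeta\Delta_u=e^{-\zeta_u'(0)}$ satisfies $\partial_u\log\det_\zeta\Delta_u=-2a_u(\sigma)$. In particular,*
$$\begin{aligned}\log\frac{\det_\zeta\Delta_0}{\det_\zeta\Delta_1}={}&\frac1{12\pi}\int_M\big(|\nabla_0\sigma|^2+2\sigma K_0\big)d\mathrm{Vol}_0\\&+\int_{\partial M}\Big(\frac{\sigma k_0}{6\pi}+\frac{\partial_{n_0}\sigma}{4\pi}\Big)d\ell_0+\sum_{j=1}^n\frac{1-\alpha_j^2}{12\alpha_j}\sigma(p_j).\end{aligned}$$

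### Previous results

For smooth surfaces the heat trace expansion goes back to McKean and Singer [MS], and Theorem 2 to Polyakov [Po] and Alvarez [Al]; see also [OPS]. The corner term of a straight polygon is due to Ray, with a published proof by van den Berg and Srisatkunarajah [BS].

For angles below $2\pi$, the two theorems were proved by Nursultanov, Rowlett and Sher [NRS] and by Aldana, Kirsten and Rowlett [AKR]. They rely on a microlocal construction of the heat kernel, which gives the slightly better remainder $O(t^{1/2}|\log t|)$. Looi and Sher [LS] found the next term for planar domains. Kalvin treated conical singularities [K1] and geodesic polygons of constant curvature [K2] by gluing formulas.

Theorems 1 and 2 as stated are due to Krusell [Kr]. To my knowledge, that is the only previous proof covering all angles.

### What is new

The contribution is the proof. It replaces each analytic ingredient of [Kr] by an elementary one.

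| Step | In [Kr] | Here |
|---|---|---|
| Interior and boundary | The parametrix series of [MS], re-examined for weights and uniformity | Taylor's formula in one identity, (7) |
| Freezing the metric at a corner | Duhamel's principle, with Gaussian bounds on $H$ and $\partial_tH$ | The same identity at order zero |
| Corner constant | The Kontorovich–Lebedev calculation of [BS], extended past $2\pi$ | The second moment of the range of a bridge, for all angles at once |
| Variation in $u$ | Iterated Duhamel expansion | Cyclicity of the trace for integer powers |

The price is an average in time, which is removed in a few lines. We keep the classical division into interior, boundary and corner zones. As in [Kr], we squeeze a curved corner between straight wedges.

Several other ideas are borrowed. Lemma 4 is a form of the conformal invariance of Brownian loop measures [LW], and of the bridge decomposition used for Liouville heat kernels [RV, BK]. Park, Pfeffer and Sheffield [PPS] obtained the conformal anomaly on closed surfaces by comparing the durations of a loop in two metrics. Computing a corner term through a conformal map is an idea of Cardy and Peschel [CP].

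### Background used

Besides elementary properties of Brownian motion, we use three textbook facts.

**(A)** A smooth metric has local isothermal coordinates. The Riemann map of a smooth Jordan domain extends to a diffeomorphism of the closures [Pm, Ch. 3].

**(B)** The Dirichlet heat kernel $H_D$ of an open set $D$ is the transition density of Brownian motion $X$, with generator $-\Delta$, killed on leaving $D$. If $g=\rho|dz|^2$, then $X_{T(s)}=B_s$, where $B$ is flat Brownian motion and $T(s)=\int_0^s\rho(B_{s'})\,ds'$.

**(C)** If Nash's inequality $\|\phi\|_2^4\le C(\|\nabla\phi\|_2^2+\|\phi\|_2^2)\|\phi\|_1^2$ holds on $C_c^\infty(M^\circ)$, then [Da, §2.4]
$$H(t;x,x')\le C'/t\qquad(0<t\le1),\tag{2}$$
where $C'$ depends only on $C$.

Nash's inequality passes from the plane to $M$ by a partition of unity. At a corner one uses the map $(r,\theta)\mapsto re^{i\theta/\alpha_j}$, which distorts lengths by a bounded factor. Thus (2) holds, locally uniformly in $u$, and the spectrum is discrete. Nonzero constants violate the boundary condition, so $\lambda_1>0$. Then (2) gives $\lambda_i\ge ci$ for the $i$th eigenvalue.

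## 2. The Brownian bridge

Let $b=(b_1,b_2)$ be the planar Brownian bridge from $0$ to $0$ on $[0,1]$, normalized by
$$\mathbb E\,b_i(\tau)b_j(\tau')=2\delta_{ij}\,\tau(1-\tau')\qquad(\tau\le\tau').$$
Its supremum norm $\|b\|$ has Gaussian tails. A bar denotes the average over $[0,1]$. Put $m=-\min b_2$ and $\omega=\max b_2-\min b_2$.

**Lemma 3.**

1. $\mathbb E\,\bar b_i\bar b_j=\delta_{ij}/6$ *and* $\mathbb E\,\overline{b_ib_j}=\delta_{ij}/3$.
2. $\mathbb Em=\sqrt\pi/2$, $\ \mathbb Em^2=1$, $\ \mathbb E\,m\bar b_1=0$ *and* $\mathbb E\,m\bar b_2=-1/6$.
3. $\mathbb E\big[1/\overline{e^{\beta b_1}}\big]=1$ *for all real* $\beta$.
4. $\mathbb E\omega^2=\pi^2/3$.

These identities are classical. Item 3 is due to Donati-Martin, Matsumoto and Yor (see [CHY] for the shift argument), and item 4 to Feller [Fe].

*Proof.* For item 1, integrate the covariance. The reflection principle gives $\mathbb P(m>a)=e^{-a^2}$ and hence the moments of $m$. Independence gives $\mathbb E\,m\bar b_1=0$.

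The law of $b$ is invariant under the shifts $b\mapsto b(\cdot+\tau)-b(\tau)$, with time taken modulo $1$. Such a shift fixes $m+\bar b_2$ and replaces $\bar b_2$ by $\bar b_2-b_2(\tau)$. Averaging over $\tau$ gives $\mathbb E(m+\bar b_2)\bar b_2=0$, which completes item 2. The shift also replaces $1/\overline{e^{\beta b_1}}$ by $e^{\beta b_1(\tau)}/\overline{e^{\beta b_1}}$, whose average over $\tau$ is $1$. This proves item 3.

By the method of images,
$$\mathbb E(a-\omega)_+=\int_0^a\mathbb P(0<y+b_2<a\text{ on }[0,1])\,dy=\int_0^a\sum_{l\in\mathbb Z}\big(e^{-l^2a^2}-e^{-(y+la)^2}\big)dy.$$
This equals $a\sum_{l\in\mathbb Z}e^{-l^2a^2}-\sqrt\pi$. Since $\mathbb E\omega=2\mathbb Em=\sqrt\pi$, we get $\mathbb E(\omega-a)_+=2a\sum_{l\ge1}e^{-l^2a^2}$. Integrating over $a>0$ gives $\frac12\mathbb E\omega^2=\sum_{l\ge1}l^{-2}$. ∎

For $x\in\Sigma$, the path $x+\sqrt s\,b$ means the lift of the planar path starting at $x$. The notation $x+\sqrt s\,b\subset D$ includes the requirement that this lift closes up.

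**Lemma 4.** *Let $D$ be open in $\mathbb C$ or $\Sigma$, with a smooth metric $\rho|dz|^2$. For $x\in D$ and measurable $F\ge0$,*
$$\int_0^\infty F(t)H_D(t,x)\,dt=\int_0^\infty\mathbb E\big[F\big(s\,\overline{\rho(\gamma)}\big);\ \gamma\subset D\big]\frac{ds}{4\pi s},\qquad\gamma=x+\sqrt s\,b.$$

*Proof.* By exhausting $D$, we may assume that $\log\rho$ is bounded. Let $\mu_{x,x'}$ be the law of the flat bridge from $x$ to $x'$ of duration $s$, multiplied by the flat transition density, integrated over $s>0$, and restricted to paths in $D$. Let $T$ be the time integral of $\rho$ along a path. The right side of the lemma is $\mu_{x,x}[F(T)]$.

Fix $\lambda>0$. By (B), for $\phi\ge0$ and with integrals stopped on leaving $D$,
$$\mathbb E_x\int e^{-\lambda t}\phi(X_t)\,dt=\mathbb E_x\int e^{-\lambda T(s)}\phi(B_s)\rho(B_s)\,ds.$$
Hence, for almost every $x'$,
$$\int_0^\infty e^{-\lambda t}H_D(t;x,x')\,dt=\mu_{x,x'}[e^{-\lambda T}].$$
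Square this and integrate against $\rho(x')dx'$. On the left, use symmetry and the semigroup property. On the right, join the first path to the reversal of the second. By the Markov property this produces a loop at $x$ with a marked time, weighted by the value of $\rho$ at the mark. Integrating out the mark gives a factor $T$. Thus
$$\int_0^\infty te^{-\lambda t}H_D(t,x)\,dt=\mu_{x,x}[Te^{-\lambda T}].$$
The right side is finite because $T\asymp s$. Uniqueness of Laplace transforms finishes the proof. ∎

## 3. The corner constant

The flat wedge $W_\alpha=\{0<\theta<\alpha\pi\}\subset\Sigma$ has diagonal heat kernel
$$P_\alpha(s,x)=\frac{\mathbb P(x+\sqrt s\,b\subset W_\alpha)}{4\pi s}=s^{-1}P_\alpha(1,x/\sqrt s).$$
The loop at $(r,\theta)$ has the law of the loop at $(r,0)$ rotated by $\theta$. Let $\Theta$ be the oscillation of the angular coordinate along the latter, with $\Theta=\infty$ if it does not close up in $\Sigma$. For any wedge $W$ with vertex $0$ and opening $\beta$, we therefore have
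$$\int_{\mathbb R}\mathbb P\big((r,\theta)+\sqrt s\,b\subset W\big)\,d\theta=\mathbb E(\beta-\Theta)_+.\tag{3}$$

We compare $W_\alpha$ with the half-plane $W_1$ by setting
$$J_\alpha(r)=\int_0^{\alpha\pi}\Big(P_\alpha(1,(r,\theta))-\frac1{4\pi}\Big)d\theta,\qquad c(\alpha)=\int_0^\infty\big(J_\alpha(r)-J_1(r)\big)\,r\,dr.$$

**Lemma 5.** *For every $\alpha>0$, we have $J_\alpha(r)-J_1(r)=O(e^{-\epsilon r^2})$ for some $\epsilon>0$, and*
$$c(\alpha)=\frac{1-\alpha^2}{24\alpha}.$$

*Proof.* By (3), $J_\alpha(r)=-\frac1{4\pi}\mathbb E\min(\Theta,\alpha\pi)$. If $\|b\|/r$ is small enough, then $\Theta<\pi\min(\alpha,1)$. This proves the bound.

Take finitely many angles $\alpha_i$ and real weights $\nu_i$ with $\sum\nu_i=\sum\nu_i\alpha_i=0$. The subtracted terms cancel, so
$$\sum\nu_ic(\alpha_i)=\lim_{\eta\to0}\sum\nu_i\int_{W_{\alpha_i}\cap\{r^2<1/\eta\}}P_{\alpha_i}(1,x)\,dx.$$
The logarithm identifies $W_\alpha$ with the strip $\{\xi+i\theta:0<\theta<\alpha\pi\}$, with conformal factor $\rho=e^{2\xi}$. Use scaling and the substitution $t=r^{-2}$, and then apply Lemma 4 in the strip:
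$$\begin{aligned}\int_{W_\alpha\cap\{r^2<1/\eta\}}P_\alpha(1,x)\,dx&=\frac12\int_0^{\alpha\pi}\!\!\int_\eta^\infty P_\alpha(t,(1,\theta))\,\frac{dt}t\,d\theta\\&=\int_0^\infty\mathbb E[T^{-1};T>\eta]\ \mathbb E(\alpha\pi-\sqrt s\,\omega)_+\,\frac{ds}{8\pi s}.\end{aligned}$$
Here $T=s\,\overline{e^{2\sqrt s\,b_1}}$. The expectation factors because $T$ depends only on $b_1$, while staying in the strip depends only on $b_2$.

In the weighted sum we may replace $(\alpha_i\pi-\sqrt s\,\omega)_+$ by $(\sqrt s\,\omega-\alpha_i\pi)_+$, since their difference is affine in $\alpha_i$. By Lemma 3, $\mathbb E[T^{-1};T>\eta]$ increases to $1/s$ as $\eta\to0$. Monotone convergence in each term gives
$$\sum\nu_ic(\alpha_i)=\sum\nu_i\,\mathbb E\int_0^\infty(\sqrt s\,\omega-\alpha_i\pi)_+\frac{ds}{8\pi s^2}=\sum\nu_i\frac{\mathbb E\omega^2}{8\pi^2\alpha_i}=\sum\frac{\nu_i}{24\alpha_i}.$$
Hence $c(\alpha)-\frac1{24\alpha}$ is an affine function of $\alpha$.

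Two values determine it. Clearly $c(1)=0$. By reflection,
$$4\pi P_1(1,x)=1-e^{-x_2^2},\qquad 4\pi P_{1/2}(1,x)=(1-e^{-x_1^2})(1-e^{-x_2^2}).$$
So $J_{1/2}-J_1=e^{-r^2}/8$ and $c(\frac12)=\frac1{16}$. The affine function is therefore $-\alpha/24$. ∎

## 4. Proof of Theorem 1

Let $u$ range over a compact interval, and drop it from the notation. The charts below do not depend on $u$. The constants depend on $u$ only through (2) and through bounds on $\log\rho$ and its first three derivatives. All estimates are therefore uniform in $u$.

Let $\mathcal E(t)$ be $Z(t;\psi)$ minus the three main terms of Theorem 1. For $f\in C_c^\infty(\frac12,2)$ and a function $F$ of time, write
$$\langle F\rangle=\int f(v)F(tv)\,dv.$$

**Proposition 6.** *There are $C,t_0>0$, independent of $f$, such that for $t<t_0$,*
$$|\langle\mathcal E\rangle|\le C\|f\|_{C^3}\,t^{1/2}\log^3(1/t).\tag{4}$$

*Proposition 6 implies Theorem 1.* Fix an integer $N$. The eigenfunction expansion, the inequality $\lambda^Ne^{-t\lambda}\le C_Nt^{-N}e^{-t\lambda/2}$ and (2) give $|\mathcal E^{(N)}(t)|\le C_Nt^{-N-1}$.

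Choose $\chi\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,N-1$. Put $f(v)=\delta^{-1}\chi((v-1)/\delta)$ with $\delta=t^{2/N}$. Taylor's formula gives $\langle\mathcal E\rangle=\mathcal E(t)+O(\delta^N/t)$, and $\|f\|_{C^3}=O(\delta^{-4})$. So (4) yields
$$\mathcal E(t)=O\big(t^{1/2-8/N}\log^3(1/t)+t\big).$$
Since $N$ is arbitrary, Theorem 1 follows. ∎

We now prove Proposition 6. Normalize $\|f\|_{C^3}=1$ and put
$$R=\sqrt t\,\log(1/t),\qquad h(x)=\langle H(t,x)\rangle,\qquad I(x)=\Big\langle\frac1{4\pi t}+\frac{K(x)}{12\pi}\Big\rangle.$$
We must compute $\int\psi\,(h-I)\,d\mathrm{Vol}$ up to $O(R^3/t)$. The interior, boundary and corner zones will have areas $O(1)$, $O(R)$ and $O(R^2)$. Accordingly, we expand to orders $2$, $1$ and $0$ in them. A quantity is *negligible* if it is $O(t^N)$ for all $N$. An example is $e^{-cR^2/t}$.

### Step 0. Charts and zones

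By a partition of unity, assume that $\psi$ is supported in a small neighbourhood of one point. If that point is interior, take $V$ to be an isothermal disc; then only Steps 1 and 2 are needed. A smooth boundary point is a corner with $\alpha=1$: extend the metric across the boundary and apply (A). Its corner term is zero. So assume that $\psi$ is supported near the vertex of a chart $V$ as in (1), with angle $\alpha\pi$.

We straighten the two sides separately. Put $z_1=re^{i\theta}$ and $z_2=re^{i(\alpha\pi-\theta)}$. In the coordinate $z_j$, side $j$ is tangent to the positive real axis. Extend an initial piece of it to the boundary of a smooth Jordan domain lying above it, and map that domain to the upper half-plane.

By (A), this gives an isothermal coordinate
$$w_j=\xi+iy=z_j+O(r^2),\tag{5}$$
smooth up to the boundary, in which the side lies on the positive real axis. It identifies a set $D_j\subset V$ with a thin sector $\{0<\arg w_j<\theta_0,\ |w_j|<r_1\}$. Take $\theta_0$ and $r_1$ so small that $D_1\cap D_2=\emptyset$ and $|dw_j/dz_j-1|<1/10$. We may assume that $\psi$ is supported in $\{r<r_1/4\}$.

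For a large constant $L$, define the boundary zones and the corner zone by
$$S_j=\{LR<\xi<r_1/2,\ 0<y<R\}\subset D_j,\qquad\Omega=(V\cap\{r<2LR\})\setminus(S_1\cup S_2).$$
The rest of $V\cap\operatorname{supp}\psi$ is the interior zone. For $L$ large and $t$ small:

- the $R/2$-neighbourhood of $S_j$ in the upper half-plane lies in $D_j$;
- each point of the interior zone is the centre of a flat disc of radius $R/2$ in $V$.

### Step 1. One formula for all zones

For $x\in S_j$ use the chart $D=D_j$, and otherwise use $D=V$. In either case $\rho$ denotes the conformal factor in that chart.

To leave $D$ without leaving $M^\circ$, a path from $x$ must move a coordinate distance at least $R/2$. By the semigroup property, (2) and (B),
$$\begin{aligned}0\le H(t,x)-H_D(t,x)&=\int\big(H^2-H_D^2\big)(t/2;x,x')\,d\mathrm{Vol}(x')\\&\le\frac Ct\,\mathbb P_x(X\text{ leaves }D\text{ but not }M^\circ\text{ by time }t/2)\\&\le\frac Cte^{-cR^2/t}.\end{aligned}\tag{6}$$
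The same bound holds at all times in $(t/2,2t)$. So we may compute $h(x)$ from Lemma 4, applied by linearity to $F=t^{-1}f(\cdot/t)$.

Choose a reference point $o\in\overline D$ and set
$$s=\frac{tv}{\rho(o)},\qquad\gamma=x+\sqrt s\,b,\qquad A=\frac{\overline{\rho(\gamma)}}{\rho(o)}.$$
Call $\gamma$ *small* if $\sqrt s\,\|b\|<R/2$. Changing variables from $s$ to $v$ gives
$$\boxed{\ \rho(o)\,h(x)=\int\mathbb E\big[f(vA);\ \gamma\subset D,\ \gamma\text{ small}\big]\frac{dv}{4\pi s}+\text{negligible}.\ }\tag{7}$$
Indeed, $A$ is bounded above and below, so $v$ can be restricted to a fixed interval $[1/C,C]\supset[\frac12,2]$. Then $s\asymp t$, and loops that are not small have negligible probability. For the same reason, we may insert or remove the condition "small" whenever the integrand is bounded by a polynomial in $\|b\|$.

In what follows, $\nabla$ and $\nabla^2$ are the flat gradient and the sum of the two second coordinate derivatives. We put
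$$A_1=\nabla\log\rho(o)\cdot\bar b,\qquad A_2=\frac{\overline{\operatorname{Hess}\rho(o)(b,b)}}{2\rho(o)}.$$

### Step 2. The interior zone

Take $o=x$. Every small loop lies in $D$ and has $A=1+\sqrt sA_1+sA_2+O(R^3)$. Thus
$$f(vA)=f(v)+vf'(v)\big(\sqrt sA_1+sA_2\big)+\tfrac12v^2f''(v)\,sA_1^2+O(R^3).$$
Insert this into (7). Since $\mathbb EA_1=0$, $\int vf'=-\int f$ and $\int v^2f''=2\int f$, we get
$$\rho h=\Big\langle\frac\rho{4\pi t}+\frac{\mathbb EA_1^2-\mathbb EA_2}{4\pi}\Big\rangle+O(R^3/t).$$
By Lemma 3,
$$\mathbb EA_1^2-\mathbb EA_2=\frac{|\nabla\rho|^2}{6\rho^2}-\frac{\nabla^2\rho}{6\rho}=-\frac16\nabla^2\log\rho=\frac{\rho K}3.$$
Hence $h-I=O(R^3/t)$ on the interior zone.

### Step 3. The boundary zones

For $x=(\xi,y)\in S_j$ take $o=(\xi,0)$. A small loop lies in $D_j$ exactly when $\sqrt s\,m<y$. For such a loop, first-order Taylor expansion at $o$ gives
$$\psi(x)\frac{\rho(x)}{\rho(o)}f(vA)=\Pi+O(R^2),$$
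where
$$\Pi=\big(\psi+y(\psi_y+\kappa\psi)\big)f(v)+\psi\,vf'(v)\big(\kappa y+\sqrt sA_1\big).$$
In $\Pi$, the functions $\psi$, $\psi_y$ and $\kappa=\partial_y\log\rho$ are evaluated at $o$. By (7),
$$(\psi\rho h)(x)=\int\mathbb E[\Pi]\frac{dv}{4\pi s}-\int\mathbb E[\Pi;\ y\le\sqrt s\,m]\frac{dv}{4\pi s}+O(R^2/t).\tag{8}$$
In the first integral the $f'$ term vanishes, because $\mathbb EA_1=0$ and $\int f'=0$. Since $K$ is bounded, that integral equals $(\psi\rho I)(x)+O(R^2/t)$.

Integrate the second term over $0<y<R$. Extending the range to all $y>0$ makes a negligible change. By Lemma 3,
$$\mathbb E\int_0^{\sqrt s\,m}\Pi\,dy=\frac{\sqrt{\pi s}}2\,\psi f(v)+\frac s2(\psi_y+\kappa\psi)f(v)+s\Big(\frac12-\frac16\Big)\kappa\psi\,vf'(v).$$
Using $\int vf'=-\int f$ again, we obtain from (8)
$$\int_0^R\psi\,(h-I)\,\rho\,dy=-\Big\langle\frac{\psi\sqrt\rho}{8\sqrt{\pi t}}+\frac{\psi_y}{8\pi}+\frac{\kappa\psi}{24\pi}\Big\rangle\Big|_{(\xi,0)}+O(R^3/t).$$
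On the side we have $d\ell=\sqrt\rho\,d\xi$, $\ \partial_n\psi\,d\ell=-\psi_y\,d\xi$ and $k\,d\ell=-\frac12\kappa\,d\xi$. Let $\Gamma$ be the union of the two boundary arcs $\{0\le\xi\le LR\}$ at the vertex. Integration in $\xi$ gives
$$\int_{S_1\cup S_2}\psi\,(h-I)\,d\mathrm{Vol}=\int_{\partial M\setminus\Gamma}\Big\langle-\frac\psi{8\sqrt{\pi t}}+\frac{\partial_n\psi}{8\pi}+\frac{\psi k}{12\pi}\Big\rangle d\ell+O(R^3/t).\tag{9}$$

### Step 4. The corner zone

Take $o=0$, the vertex. Each point of $V$ is joined to $0$ by a path in $V$ of length $O(r)$. So for $x\in\Omega$ and a small loop in $V$,
$$\psi(x)\frac{\rho(x)}{\rho(0)}f(vA)=\psi(0)f(v)+O(R).$$
Since $\Omega$ has area $O(R^2)$, (7) gives
$$\int_\Omega\psi\,(h-I)\,d\mathrm{Vol}=\psi(0)\int f(v)\int_\Omega\frac{\mathbb P(\gamma\subset V)-1}{4\pi s}\,dx\,dv+O(R^3/t).\tag{10}$$

*Straightening.* Small loops based in $\Omega$ stay in $\{r<3LR\}$. There, both $V$ and $W_\alpha$ lie between two wedges $W^-\subset W^+$ with vertex $0$ whose openings differ by $O(R)$. The right side of (3) is $1$-Lipschitz in the opening. Hence
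$$\int_{\{r<2LR\}}\big(\mathbb P(\gamma\subset W^+)-\mathbb P(\gamma\subset W^-)\big)dx=O(R^3).$$
So replacing $V$ by $W_\alpha$ in (10) costs $O(R^3/t)$.

Let $\Omega_\alpha$ be the corner zone of $W_\alpha$, defined using $w_j=z_j$. By (1) and (5), $\Omega$ and $\Omega_\alpha$ differ only within distance $O(R^2)$ of a bounded number of segments of length $O(R)$. So replacing $\Omega$ by $\Omega_\alpha$ also costs $O(R^3/t)$. The inner integral in (10) becomes
$$Y_\alpha=\int_{\Omega_\alpha}\Big(P_\alpha(s,x)-\frac1{4\pi s}\Big)dx.$$

*Evaluation.* The equalities in this paragraph hold up to negligible errors. The set $\Omega_\alpha$ is a circular sector with two strips removed. A small loop based in a strip can meet only the adjacent side, so the strips contribute the same amount for $W_\alpha$ as for $W_1$. By scaling and Lemma 5,
$$Y_\alpha-Y_1=\int_0^{2LR/\sqrt s}(J_\alpha-J_1)\,r\,dr=c(\alpha).$$
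The set $\Omega_1$ consists of the rectangle $[-LR,LR]\times(0,R)$ and of points with $y\ge R$. Therefore
$$Y_1=-2LR\int_0^\infty\frac{e^{-y^2/s}}{4\pi s}\,dy=-\frac{2LR\sqrt{\rho(0)}}{8\sqrt{\pi tv}}.$$

Now $\int_\Gamma\psi\,d\ell=2LR\sqrt{\rho(0)}\,\psi(0)+O(R^2)$, and $R^2/\sqrt t\le R^3/t$. Thus (10) becomes
$$\int_\Omega\psi\,(h-I)\,d\mathrm{Vol}=\Big\langle\frac{1-\alpha^2}{24\alpha}\psi(0)-\frac1{8\sqrt{\pi t}}\int_\Gamma\psi\,d\ell\Big\rangle+O(R^3/t).\tag{11}$$

The integrals of $\psi k$ and $\partial_n\psi$ over $\Gamma$ are $O(R)$, and $R\le R^3/t$. Adding Step 2, (9) and (11) gives $\langle\mathcal E\rangle=O(R^3/t)$, which is (4). ∎

## 5. Proof of Theorem 2

In this section $s$ is a complex variable. For $\operatorname{Re}s>1$ put
$$\zeta_u(s;\psi)=\operatorname{Tr}(\psi\Delta_u^{-s})=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}Z_u(t;\psi)\,dt.$$
Split the integral at $t=1$. Use Theorem 1 on $(0,1)$ and exponential decay on $(1,\infty)$. This continues $\zeta_u(s;\psi)$ holomorphically to $\{\operatorname{Re}s>-\frac12\}\setminus\{\frac12,1\}$, with bounds that are locally uniform in $(s,u)$. Since $1/\Gamma(s)=s+O(s^2)$, we have $\zeta_u(0;\psi)=a_u(\psi)$.

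We claim the usual variational identity (compare [OPS]) in the form
$$\zeta_u(s)-\zeta_0(s)=2s\int_0^u\zeta_{u'}(s;\sigma)\,du'.\tag{12}$$

The Dirichlet form and its domain do not depend on $u$, so $\Delta_u=e^{-2u\sigma}\Delta_0$. Multiplication by $e^{u\sigma}$ is unitary from $L^2(\mathrm{Vol}_u)$ to $L^2(\mathrm{Vol}_0)$. It carries $\Delta_u^{-1}$ to
$$G_u=e^{u\sigma}\Delta_0^{-1}e^{u\sigma}.$$
This family is smooth in the Hilbert–Schmidt norm, and $\partial_uG_u=\sigma G_u+G_u\sigma$. In particular, $\zeta_u(s;\sigma)=\operatorname{Tr}(\sigma G_u^2G_u^{s-2})$ is continuous in $u$ for $\operatorname{Re}s>2$. By Vitali's theorem, so is its continuation.

For integers $N\ge2$, cyclicity of the trace gives
$$\partial_u\operatorname{Tr}G_u^N=2N\operatorname{Tr}(\sigma G_u^N).$$
So (12) holds at $s=2,3,\dots$.

Let $\Phi(s)$ be the difference of the two sides of (12). Let $\lambda>0$ be a lower bound for the spectra of $\Delta_{u'}$ for $u'$ between $0$ and $u$. For $\operatorname{Re}s\ge2$,
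$$|\lambda^s\zeta_{u'}(s;\psi)|\le\|\psi\|_\infty\,\lambda^2\operatorname{Tr}G_{u'}^2.$$
Hence $\lambda^s\Phi(s)/s$ is bounded and holomorphic in $\operatorname{Re}s>2$. Its zeros $3,4,\dots$ violate the Blaschke condition, since $\sum1/N=\infty$. So it vanishes identically, and (12) holds throughout the domain of continuation.

Differentiating (12) at $s=0$ gives
$$\zeta_u'(0)-\zeta_0'(0)=2\int_0^ua_{u'}(\sigma)\,du'.\tag{13}$$
The conformal transformation rules are
$$K_u\,d\mathrm{Vol}_u=(K_0+u\Delta_0\sigma)\,d\mathrm{Vol}_0,\qquad k_u\,d\ell_u=(k_0+u\,\partial_{n_0}\sigma)\,d\ell_0,$$
and $\partial_{n_u}\sigma\,d\ell_u=\partial_{n_0}\sigma\,d\ell_0$. Green's formula applies to $\sigma$: remove sectors of radius $\epsilon$ at the corners, and note that the new boundary terms are $O(\epsilon)$. Therefore
$$a_u(\sigma)=a_0(\sigma)+\frac u{12\pi}\int_M|\nabla_0\sigma|^2\,d\mathrm{Vol}_0.$$
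This is continuous in $u$, so (13) gives $\partial_u\log\det_\zeta\Delta_u=-2a_u(\sigma)$. Taking $u=1$ in (13) gives the integrated formula. ∎
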